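\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\dir}{div}
\def\ve{\boldsymbol{v}}
\def\w{\boldsymbol{w}}
\def\n{\boldsymbol{n}}
\def\s{\boldsymbol{s}}
\def\bb{\boldsymbol{b}}
\def\ph{\boldsymbol{\varphi}}
\def\S{\boldsymbol{S}}
\def\D{\boldsymbol{D}}
\def\NN{\boldsymbol{N}}
\def\FF{\boldsymbol{F}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\RR{\mathcal{R}}
\def\om{\Omega}
\def\dt{\partial_t}
\def\ii{\int_\Omega}
\def\ib{\int_{\partial\Omega}}

\begin{document}
\title{On uniqueness and non-uniqueness for three-dimensional heat-conducting Ladyzhenskaya fluids with temperature-dependent activation and threshold slip}
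\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider unsteady three-dimensional flows of an incompressible fluid heated by its own dissipation. The stress grows like $|\D\ve|^{p-1}$ with $p\ge5/2$, so that the isothermal problem is well posed by Ladyzhenskaya's theorem. The viscosity, the yield stress and the slip thresholds may depend on the temperature, and the temperature-dependent part of the stress grows like $|\D\ve|^{q-1}$. For constant conductivity, $p>5/2$ and regular data of any size, we find the sharp condition on $q$. Weak solutions are unique if $q<p$, while for $q=p$ there are a smooth bounded viscosity and a body force for which two solutions start from rest. If $q<3p/4$, as in the Smagorinsky model, the problem is globally well posed for all initial data of finite energy. The same holds for a temperature-dependent conductivity if $q\le p/2$ and the wall law is independent of the temperature. Neither the data nor the variation of any coefficient is assumed small.
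\end{abstract}

\section{Introduction}
Large-data weak solutions are known to exist for many models of incompressible heat-conducting fluids. This paper asks whether they are determined by their data. To separate the effect of heating from the Navier--Stokes problem, we consider fluids that thicken at high shear rates enough to make isothermal flows unique.

\paragraph{Formulation of the problem.}
Let $\om\subset\mathbb R^3$ be a bounded domain with outer normal $\n$, and put $Q=(0,T)\times\om$ and $\Gamma=(0,T)\times\partial\om$. The velocity $\ve$, the pressure $\pi$ and the internal energy $e$, which we also call the temperature, obey
\begin{align}
\dt\ve+\dir(\ve\otimes\ve)-\dir\S+\nabla\pi=\bb,\qquad \dir\ve&=0&&\text{in }Q,\label{mom}\\
\dt e+\dir(e\ve)-\dir(\kappa(e)\nabla e)&=\S\cdot\D\ve&&\text{in }Q,\label{ene}\\
\ve\cdot\n=0,\qquad\nabla e\cdot\n&=0&&\text{on }\Gamma,\label{bc}\\
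\ve(0)=\ve_0,\qquad e(0)&=e_0&&\text{in }\om.\label{ic}
\end{align}
Here $\D\ve$ is the symmetric gradient and $\bb$ is a given force. The symmetric stress $\S$ and the tangential traction $\s=-(\S\n)_\tau$ are subject to the implicit relations $(\S,\D\ve,e)\in\A$ in $Q$ and $(\s,\ve,e)\in\B$ on $\Gamma$. These are generated by two flow curves $A,B\ge0$:
\begin{align}
(\S,\D,e)\in\A&\iff \S=A(|\D|,e)\NN,\quad |\NN|\le1,\quad \NN\cdot\D=|\D|,\label{gA}\\
(\s,\ve,e)\in\B&\iff \s=B(|\ve|,e)\boldsymbol m,\quad |\boldsymbol m|\le1,\quad \boldsymbol m\cdot\ve=|\ve|.\label{gB}
\end{align}
Thus $A(0,e)$ is a yield stress and $B(0,e)$ is a slip threshold. The no-slip condition may be used in place of \eqref{gB}. Our model example is
\begin{equation}\label{model}
\begin{aligned}
A(r,e)&=\tau_2(e)+2\nu(e)(r-\tau_1(e))^++\mu(1+r)^{p-2}r,\\
B(r,e)&=\sigma_2(e)+\gamma(r-\sigma_1(e))^+ .
\end{aligned}
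\end{equation}
For $\mu=0$ this is the fluid of Maringov\'a and \v Zabensk\'y \cite{MZ}, with a constant friction coefficient. As the temperature changes, it passes between Bingham, Newtonian and Euler responses, and between sticking and perfect slip. We add the Ladyzhenskaya term, in which $\mu>0$ may be as small as one likes.

\paragraph{Result.}
Two exponents govern the answer. The curve $A$ grows like $r^{p-1}$, and its variation with the temperature grows like $r^{q-1}$. In \eqref{model} one has $q=2$. For the common law $\S=\nu(e)(1+|\D\ve|^2)^{(p-2)/2}\D\ve$ one has $q=p$.

Theorem~\ref{main} gives global existence, uniqueness among all weak solutions, and continuous dependence on the initial data. For constant conductivity it covers every $q<p$ if $p>5/2$ and the data are regular, and all finite-energy data if $q<3p/4$. Variable conductivity is covered if $q\le p/2$ and $B$ does not depend on $e$. Theorem~\ref{counter} shows that uniqueness can fail for $q=p$, however large $p$ is. Shear thickening alone therefore does not make a heat-conducting fluid deterministic.

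\paragraph{Discussion.}
Isothermal uniqueness for $p\ge5/2$ is due to Ladyzhenskaya \cite{Lad}; see also \cite{Lions}. For regular data it was extended to $p\ge11/5$ in \cite{BKP}. The existence theory with dissipative heating goes back to the work of Duvaut and Lions on Bingham fluids \cite{DL}. It was developed in \cite{CM,Con,BFM,BMR,MZ}, and the entropy equality and the stability of the rest state were treated in \cite{ABK1,ABK2}.

Much less is known about uniqueness. The velocity is unique once the temperature is prescribed. Weak--strong uniqueness is proved in \cite{GP,GSW}, but it needs a strong solution, which is not known to exist globally for large data. Large-data regularity is available for simpler systems, such as the Stokes--Fourier system with particular viscosities \cite{BKM} and the scalar thermistor problem \cite{LY}. We know of no earlier unconditional large-data uniqueness theorem for \eqref{mom}--\eqref{ic} in three dimensions with a temperature-dependent stress.

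The obstacle is a mismatch of norms. The momentum equation needs the difference of two temperatures in a weighted $L^2$ space, while the heat source lies only in $L^1$. We compare the square roots of the temperatures. Their $L^2$ distance, the Hellinger distance, is controlled by the $L^2$ distance of the square roots of the sources, and the monotonicity of $\A$ controls exactly that. The price is a transport term $\int e|\ve_1-\ve_2|^2$, which is supercritical at hot spots. We show by time regularity that dangerous hot spots occur only at the initial time, where they cost a factor $t^{-1/2}$. The coupling gains a factor $t^{2-2q/p}$, and the gain prevails when $q<3p/4$.

Several tools are borrowed. The heat flow is known to contract the Hellinger distance \cite{LS}, and the square root of the temperature is used for weak--strong uniqueness in \cite{GSW}. The iteration of time differences is modelled on \cite{BKP}. Variable conductivity is handled by a form of the $L^2$ duality estimate of \cite{PS}, and the singular Gronwall argument is of Nagumo's type. A force with self-similar concentration is used for non-uniqueness in \cite{ABC}, though the mechanism here is thermal runaway.

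Some cases remain open. We need $\mu>0$ in \eqref{model}, so neither a truly inviscid range nor Newtonian growth at infinite shear rate is included. For $3p/4\le q<p$ we need regular data. The example in Theorem~\ref{counter} uses a body force.

\paragraph{Paper arrangement.}
Section~2 fixes the notation and the hypotheses, and Section~3 states the two theorems. Section~4 studies the graphs and then each balance law separately. The theorems are proved in Sections~5 and~6. The Appendix contains the standard constructions.

\section{Preliminaries}
We write $\|\cdot\|_r$ and $\|\cdot\|_{1,r}$ for the norms of $L^r(\om)$ and $W^{1,r}(\om)$. We put $Q_t=(0,t)\times\om$ and $p'=p/(p-1)$, and $L^aL^r$ abbreviates $L^a(0,t;L^r(\om))$ when $t$ is clear. The boundary $\partial\om$ is always of class $\mathcal C^{1,1}$.

The spaces $L^2_{\n,\dir}$ and $V$ consist of the solenoidal fields with zero normal trace in $L^2(\om)$ and $W^{1,p}(\om)$, respectively. For the no-slip problem, the whole trace vanishes in $V$ and we put $B=0$. Temperatures are compared by means of
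\[
d(e_1,e_2)=\min\{1,|\log(e_1/e_2)|\}.
\]

\begin{ass}\label{ass}
Let $p\ge5/2$ and $1\le q\le p$. There are $c_1,c_2,c_3,\kappa_\infty>0$ such that the following holds for $r\ge0$ and $e,e_1,e_2\ge c_3$. The function $A(\cdot,e)$ is locally Lipschitz, $B(\cdot,e)$ is continuous and non-decreasing, $\kappa$ is Lipschitz, and
\begin{gather}
0\le A(0,e)\le c_2,\qquad c_1(1+r)^{p-2}\le\partial_rA(r,e)\le c_2(1+r)^{p-2},\label{A1}\\
|A(r,e_1)-A(r,e_2)|\le c_2(1+r)^{q-1}d(e_1,e_2),\label{A2}\\
0\le B(r,e)\le c_2(1+r),\qquad |B(r,e_1)-B(r,e_2)|\le c_2\,d(e_1,e_2),\label{A3}\\
c_1\le\kappa(e)\le c_2,\qquad|\kappa(e)-\kappa_\infty|\le c_2/e.\label{A4}
\end{gather}
\end{ass}

A bounded coefficient with $|\nu'(e)|\le C/e$ is Lipschitz with respect to $d$. This includes the Arrhenius law and every Lipschitz function that is constant for large $e$.

In the proofs we make two normalizations. By rescaling $t$, $\ve$ and $e$ we arrange that $\kappa_\infty=1$. By increasing $q$ if necessary we arrange that
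\[
\alpha:=2q/p-1\in[0,1].
\]
The constants $c,C$ depend on $\om$, $T$, the constants in Assumption~\ref{ass} and bounds for the data.

We shall use Korn's inequality $\|\w\|_{1,r}\le C(\|\D\w\|_r+\|\w\|_2)$ and the trace inequality
\begin{equation}\label{trace}
\ib|u|^2\le C\|u\|_2\|u\|_{1,2}.
\end{equation}
We also need the embedding of Nikolskii spaces \cite{Simon}. If $0\le1-1/a<\beta\le1$, then
\begin{equation}\label{nik}
\|Y^2\|_{L^a(0,1)}\le C\int_0^1Y^2+C\sup_{0<h<1}h^{-\beta}\int_0^{1-h}|Y(t+h)-Y(t)|^2\,dt .
\end{equation}

Let $P_t$ be the Neumann heat semigroup and set
\[
\G\boldsymbol h(t)=\int_0^tP_{t-\tau}\dir\boldsymbol h(\tau)\,d\tau,\qquad
\RR u(t)=\Delta\int_0^tP_{t-\tau}u(\tau)\,d\tau,
\]
where $P_t\dir$ denotes the adjoint of $-\nabla P_t$. Analyticity of $P_t$, its $L^m$--$L^r$ bounds and $W^{2,r}$ regularity for the Neumann problem \cite{Gri} give
\begin{equation}\label{grad}
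\|P_t\dir\boldsymbol h\|_r\le Ct^{-\frac12-\frac32(\frac1m-\frac1r)}\|\boldsymbol h\|_m,\qquad 1<m\le r<\infty,\quad t\le T.
\end{equation}
Note that $V\subset L^{15}(\om)$. For $1/m=1/r+1/15$ the factor in \eqref{grad} is $t^{-3/5}$. The Hardy--Littlewood--Sobolev inequality in time therefore yields, on every interval $(0,t)$,
\begin{equation}\label{hls}
\|\G(u\ve)\|_{L^aL^r}\le C\|\ve\|_{L^{5/2}L^{15}}\|u\|_{L^aL^r},\qquad \tfrac53<a<\infty,\quad\tfrac{15}{14}<r<\infty.
\end{equation}
By maximal regularity \cite{Lam}, $\RR$ is bounded on $L^r(Q_t)$ for $1<r<\infty$, uniformly in $t\le T$. Testing $\dt\phi-\Delta\phi=u$, $\phi(0)=0$, with $\Delta\phi=\RR u$ shows that
\begin{equation}\label{Rsign}
\int_{Q_t}\RR u\,(\RR u+u)\le0 .
\end{equation}

\section{The result}
The data satisfy
\begin{equation}\label{data}
\ve_0\in L^2_{\n,\dir},\qquad e_0\in L^1(\om),\quad e_0\ge c_3,\qquad \bb\in W^{1,1}(0,T;V^*).
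\end{equation}
A \emph{weak solution} is a pair $(\ve,e)$ with
\begin{gather}
\ve\in \mathcal C([0,T];L^2_{\n,\dir})\cap L^p(0,T;V),\qquad \dt\ve\in L^{p'}(0,T;V^*),\qquad\ve(0)=\ve_0,\label{classv}\\
e\in L^\infty(0,T;L^1(\om))\cap L^r(0,T;W^{1,r}(\om))\ \text{ for all }r<\tfrac54,\qquad e\ge c_3,\label{classe}
\end{gather}
such that for a.e.\ $t$, all $\ph\in V$ and all $u\in W^{1,\infty}(\om)$,
\begin{gather}
\langle\dt\ve,\ph\rangle+\ii(\S-\ve\otimes\ve)\cdot\nabla\ph+\ib\s\cdot\ph=\langle\bb,\ph\rangle,\label{wm}\\
\ii(e(t)-e_0)u+\int_{Q_t}(\kappa(e)\nabla e-e\ve)\cdot\nabla u=\int_{Q_t}gu.\label{we}
\end{gather}
Here $g=\S\cdot\D\ve$, and $\S,\s$ are measurable with $(\S,\D\ve,e)\in\A$ a.e.\ in $Q$ and $(\s,\ve,e)\in\B$ a.e.\ on $\Gamma$. The time regularity in \eqref{classv} follows from \eqref{wm} for every $\ve\in L^\infty L^2\cap L^p(0,T;V)$, so it is no restriction. Uniqueness refers to $(\ve,e)$, since the stress is not determined in rigid zones.

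\begin{thm}\label{main}
Let Assumption~\ref{ass} and \eqref{data} hold. Then a weak solution exists, and every weak solution has $e\in\mathcal C([0,T];L^1(\om))$. The weak solution is unique in each of the following cases:
\begin{itemize}
\item[(a)] $q\le p/2$ and $B$ does not depend on $e$;
\item[(b)] $q<3p/4$ and $\kappa$ is constant;
\item[(c)] $q<p$, $\kappa$ is constant, $p>5/2$, $\ve_0\in V$ and $e_0\in W^{1,\infty}(\om)$.
\end{itemize}
In these cases, if initial data satisfying \eqref{data} converge to $(\ve_0,e_0)$ in $L^2\times L^1$, then any corresponding weak solutions converge to $(\ve,e)$ in $\mathcal C([0,T];L^2\times L^1)$.
\end{thm}

The next theorem meets every requirement of case (c), when $p>5/2$, except that $q=p$.

\begin{thm}\label{counter}
Let $p\ge5/2$ and $\kappa=1$, and take the no-slip condition or any wall law allowed by Assumption~\ref{ass} with $c_3=1$. There are $T>0$, a smooth non-increasing function $\nu:\mathbb R\to(0,1]$ with compactly supported derivative, and a force $\bb\in W^{1,1}(0,T;V^*)$, smooth for $t>0$, such that the problem with
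\begin{equation}\label{std}
\S=\nu(e)(1+|\D\ve|^2)^{\frac{p-2}2}\D\ve,\qquad\ve_0=\boldsymbol0,\qquad e_0=1
\end{equation}
has at least two weak solutions.
\end{thm}

\begin{rem}
Let the coefficients in \eqref{model} be non-negative and Lipschitz with respect to $d$. Then the condition on the exponents in (c), (b) and (a) reads $p>5/2$, $p>8/3$ and $p\ge4$, respectively. Suppose also that $\inf\nu>0$. The Smagorinsky law $A=2\nu(e)r+\mu r^2$ then satisfies the condition in (b). For any $L>0$, the law
\[
A(r,e)=\tau_2(e)+2\nu(e)\min\{r,L\}+\mu(1+r)^{p-2}(r-L)^+
\]
has $q=1$ and satisfies the conditions in (a) and (b) for every $p\ge5/2$. Hence the Navier--Stokes--Fourier and Bingham--Fourier systems with no-slip walls and variable $\nu$, $\tau_2$ and $\kappa$ become globally well posed in the energy space after a modification confined to shear rates above $L$.
\end{rem}

\section{Properties of the implicit relations and of the decoupled problems}
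The graph $\A$ controls the square root of the dissipation as well as the strain rate.

\begin{lem}\label{graphs}
Let $(\S_i,\D_i,e_i)\in\A$ for $i=1,2$. Put $d=d(e_1,e_2)$ and
\[
f_i=\sqrt{1+\S_i\cdot\D_i},\qquad W=(1+|\D_1|+|\D_2|)^{p-2}|\D_1-\D_2|^2 .
\]
Then $c(1+|\D_i|)^p\le f_i^2\le C(1+|\D_i|)^p$ and
\begin{align}
(\S_1-\S_2)\cdot(\D_1-\D_2)&\ge cW-Cf_2^{2\alpha}d^2,\label{mono}\\
|f_1-f_2|^2&\le CW+Cf_2^{2\alpha}d^2.\label{root}
\end{align}
If $(\s_i,\ve_i,e_i)\in\B$, then $(\s_1-\s_2)\cdot(\ve_1-\ve_2)\ge-c_2d|\ve_1-\ve_2|$. The right-hand side may be replaced by $0$ if $B$ does not depend on $e$.
\end{lem}

\begin{proof}
The bounds on $f_i$ follow from \eqref{A1}. Write $\S_i=A(|\D_i|,e_i)\NN_i$ and $\S_*=A(|\D_2|,e_1)\NN_2$, and let $A_0(r)=A(r,e_1)-A(0,e_1)$. The derivative of $\D\mapsto A_0(|\D|)\D/|\D|$ is symmetric with eigenvalues $A_0'(r)$ and $A_0(r)/r$, where $r=|\D|$. Both are at least $c(1+r)^{p-2}$. Since also $(\NN_1-\NN_2)\cdot(\D_1-\D_2)\ge0$, we get
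\[
(\S_1-\S_*)\cdot(\D_1-\D_2)\ge cW,\qquad|\S_*-\S_2|\le c_2(1+|\D_2|)^{q-1}d .
\]
Young's inequality gives \eqref{mono}, because $2q-p=\alpha p$. Next, $\S_i\cdot\D_i=A(|\D_i|,e_i)|\D_i|$, so
\[
|f_1^2-f_2^2|\le C(1+|\D_1|+|\D_2|)^{p-1}|\D_1-\D_2|+C(1+|\D_2|)^qd .
\]
Division by $f_1+f_2$ gives \eqref{root}. The same splitting and the monotonicity of $B(\cdot,e_1)$ prove the last claim.
\end{proof}

We now prescribe the temperature in the momentum equation. A \emph{temperature field} is a pair $\theta\in L^1(Q)\times L^1(\Gamma)$ with $\theta\ge c_3$. Its two components are used in $\A$ and $\B$, respectively.

Consider two solutions $\ve_1,\ve_2$ of \eqref{classv}, \eqref{wm} with temperature fields $\theta_i$ and forces $\bb_i$. Put $\w=\ve_1-\ve_2$ and $d=d(\theta_1,\theta_2)$. For $I=(t_0,t_1)\subset(0,T)$ define
\begin{align*}
\E(I)&=\sup_I\|\w\|_2^2+\int_I\Big(\|\w\|_{1,2}^2+\|\w\|_{1,p}^p+\ii W\Big),\\
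\F(I)&=\int_I\ii f_2^{2\alpha}d^2+|I|^{\frac12}\int_I\ib d^2 .
\end{align*}
Here and below, boundary integrals of $d$ are omitted if $B$ does not depend on $e$.

\begin{lem}\label{momentum}
For every temperature field, problem \eqref{classv}, \eqref{wm} has exactly one solution $\ve$. With $C$ independent of the temperature field,
\begin{equation}\label{apr}
\sup_{(0,T)}\|\ve\|_2^2+\int_0^T\big(\|\ve\|_{1,p}^p+\|g\|_1\big)\le C,\qquad\int_0^{T-h}\|\ve(t+h)-\ve(t)\|_2^2\,dt\le Ch .
\end{equation}
For two solutions, put $Z=\|\w(t_0)\|_2^2+\int_I\|\bb_1-\bb_2\|_{V^*}^{p'}$. Then
\begin{align}
\E(I)&\le CZ+C\int_I\ii f_2^{2\alpha}d^2+C\Big(\int_I\ib d^2\Big)^{\frac23}\Big(\int_I\|\w\|_2^2\Big)^{\frac13},\label{M1}\\
\E(I)&\le CZ+C\F(I).\label{M2}
\end{align}
\end{lem}

\begin{proof}
Existence is recalled in the Appendix. Testing with $\ve$ gives the first bound in \eqref{apr}. Then $\ve$ is bounded in $L^{5p/3}(Q)\subset L^{2p'}(Q)$, so $\dt\ve$ is bounded in $L^{p'}(0,T;V^*)$. The second bound follows by integrating in $t$ the identity
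\[
\|\ve(t+h)-\ve(t)\|_2^2=\int_t^{t+h}\langle\dt\ve(\tau),\ve(t+h)-\ve(t)\rangle\,d\tau .
\]

Test the difference of the two equations with $\w$ and use Lemma~\ref{graphs}. By Korn's inequality and \eqref{apr},
\[
\|\w\|_{1,2}^2+\|\w\|_{1,p}^p\le C\ii W+C\|\w\|_2^2 .
\]
For any $\varepsilon>0$, the remaining terms satisfy
\begin{align*}
\ii|\nabla\ve_2||\w|^2&\le\|\nabla\ve_2\|_{5/2}\|\w\|_{10/3}^2\le\varepsilon\|\w\|_{1,2}^2+C_\varepsilon\|\nabla\ve_2\|_{5/2}^{5/2}\|\w\|_2^2,\\
\ib d|\w|&\le\varepsilon\|\w\|_{1,2}^2+C_\varepsilon\Big(\ib d^2\Big)^{\frac23}\|\w\|_2^{\frac23},\\
\langle\bb_1-\bb_2,\w\rangle&\le\varepsilon\|\w\|_{1,p}^p+C_\varepsilon\|\bb_1-\bb_2\|_{V^*}^{p'} .
\end{align*}
As $p\ge5/2$, Gronwall's lemma and H\"older's inequality give \eqref{M1}. Its last term is at most $C\F(I)^{2/3}\E(I)^{1/3}$, which gives \eqref{M2}. Uniqueness is the case $d=0$, $Z=0$.
\end{proof}

Next we prescribe $\ve\in L^p(0,T;V)$, a source $0\le g\in L^1(Q)$ and $c_3\le e_0\in L^1(\om)$ in the energy equation. The following facts are standard and are proved in the Appendix.

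\begin{lem}\label{heat}
Problem \eqref{classe}, \eqref{we} has a solution $e\in\mathcal C([0,T];L^1(\om))$. It is the limit in this space of bounded solutions $e^k\in L^2(0,T;W^{1,2}(\om))$ with data $\min\{g,k\}$ and $\min\{e_0,k\}$, and it has the following properties.
\begin{itemize}
\item[(i)] It depends continuously on $(\ve,g,e_0)\in L^p(0,T;V)\times L^1(Q)\times L^1(\om)$, both in $\mathcal C([0,T];L^1(\om))$ and in $L^1(\Gamma)$. Bounded sets of data give relatively compact sets in $L^1(Q)\times L^1(\Gamma)$.
\item[(ii)] $\displaystyle\sup_{(0,T)}\|e\|_1+\int_Q|\nabla\log e|^2\le C$ and $\displaystyle\int_0^{T-h}\!\!\ii d(e(t+h),e(t))^2\le Ch$.
\item[(iii)] If $\kappa=1$, then $e(t)=U(t,t_0)e(t_0)+\int_{t_0}^tU(t,\tau)g(\tau)\,d\tau$. The linear operators $U$ are positive, preserve constants and satisfy, uniformly in $\ve$,
\begin{equation}\label{nash}
\|U(t,\tau)u\|_r\le C(t-\tau)^{-\frac32(\frac1m-\frac1r)}\|u\|_m,\qquad1\le m\le r\le\infty.
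\end{equation}
\end{itemize}
Moreover, every solution of \eqref{classe}, \eqref{we} lies in $L^2L^{4/3}$ and satisfies
\begin{equation}\label{duh}
e(t)=P_te_0+\int_0^tP_{t-\tau}g(\tau)\,d\tau-\G(e\ve)(t)+\RR K(e)(t),\qquad K(e)=\int_{c_3}^e(\kappa-1).
\end{equation}
\end{lem}

Now take two sets of data $(\ve_i,g_i,e_{0,i})$. Let $\Theta_i$ be the solutions given by Lemma~\ref{heat} \emph{with $\kappa$ replaced by $1$}. Put $\w=\ve_1-\ve_2$, $f_i=\sqrt{1+g_i}$ and
\begin{gather*}
y=\tfrac12\log(\Theta_1/\Theta_2),\qquad H(t)=\big\|\sqrt{\Theta_1(t)}-\sqrt{\Theta_2(t)}\big\|_2^2,\\
\HH(I)=\sup_IH+\int_I\ii\big(|\nabla y|^2+f_2^2\min\{1,y^2\}\big).
\end{gather*}
Since $\Theta_i\ge c_3$, we have $\|y(t)\|_2^2\le H(t)/c_3$. For $I=(0,t)$ we write $\E(t)$, $\F(t)$ and $\HH(t)$. The next lemma reduces a variable conductivity to a constant one.

\begin{lem}\label{kappa}
There is $\varepsilon_0>0$ with the following property. Let $e_i$ be any solutions of \eqref{classe}, \eqref{we} with the above data. If $t\le1$ and $\|\ve_i\|_{L^{5/2}(0,t;L^{15})}\le\varepsilon_0$ for $i=1,2$, then
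\begin{equation}\label{red}
\int_{Q_t}d(e_1,e_2)^2\le Ct^{\frac7{10}}\HH(t)+Ct\sup_{(0,t)}\|\w\|_2^2 .
\end{equation}
In particular, problem \eqref{classe}, \eqref{we} has only one solution for given $(\ve,g,e_0)$.
\end{lem}

\begin{proof}
All space-time norms are taken over $(0,t)$. By \eqref{duh}, the function $u_i=e_i-\Theta_i\in L^2L^{4/3}$ solves
\[
u_i+\G(u_i\ve_i)=\RR K(e_i).
\]
By \eqref{A4}, $K$ grows at most logarithmically, so $K(e_i)$ is bounded in $L^\infty L^{10}$. For small $\varepsilon_0$, \eqref{hls} shows that $u\mapsto u+\G(u\ve_i)$ is inverted by the same Neumann series in $L^2L^{4/3}$ and in $L^{10}(Q_t)$. Hence
\begin{equation}\label{u10}
\|u_i\|_{L^{10}(Q_t)}\le Ct^{1/10}.
\end{equation}

Extend $K$ by zero below $c_3$, and let $\ell(x)=\log\max\{x,c_3\}$. Both $|K'(x)|$ and $\ell'(x)$ are at most $C/(1+|x|)$. For $x>0$ we have $x\le(1+|x+u_2|)(1+|u_2|)$. Integrating in $x$ between $\Theta_1$ and $\Theta_2$, we find
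\begin{equation}\label{shift}
|K(\Theta_1+u_2)-K(e_2)|+|\ell(\Theta_1+u_2)-\ell(e_2)|\le C\zeta,\qquad\zeta:=(1+|u_2|)|y| .
\end{equation}
Put $u=u_1-u_2$. Then $K(e_1)-K(\Theta_1+u_2)=\omega u$ for a function $\omega$ with $c_1\le1+\omega\le c_2$. Consequently
\[
u=\RR(\omega u)+\psi,\qquad\psi=\RR\big(K(\Theta_1+u_2)-K(e_2)\big)-\G(u\ve_1)-\G(u_2\w).
\]
Applied to $\omega u$, inequality \eqref{Rsign} reads $\int_{Q_t}(u-\psi)(u-\psi+\omega u)\le0$. Thus $\int_{Q_t}(1+\omega)u^2\le\int_{Q_t}(2+\omega)u\psi$, and so $\|u\|_{L^2(Q_t)}\le C\|\psi\|_{L^2(Q_t)}$. The term $\G(u\ve_1)$ is absorbed by \eqref{hls} if $\varepsilon_0$ is small. Since $d(e_1,e_2)\le C|u|+C\zeta$ by \eqref{shift}, we arrive at
\[
\|d(e_1,e_2)\|_{L^2(Q_t)}\le C\|\zeta\|_{L^2(Q_t)}+C\|\G(u_2\w)\|_{L^2(Q_t)} .
\]

We have $\|y\|^2_{L^2(Q_t)}\le Ct\HH(t)$ and $\|y\|^2_{L^{10/3}(Q_t)}\le C\HH(t)$, so that $\|y\|_{L^{5/2}(Q_t)}^2\le Ct^{1/2}\HH(t)$. With \eqref{u10} this gives $\|\zeta\|^2_{L^2(Q_t)}\le Ct^{7/10}\HH(t)$. For $m=5/3$ and $r=2$ the factor in \eqref{grad} is integrable in time. Therefore
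\[
\|\G(u_2\w)\|_{L^2(Q_t)}\le C\|u_2\|_{L^2L^{10}}\|\w\|_{L^\infty L^2}\le Ct^{1/2}\|\w\|_{L^\infty L^2},
\]
which proves \eqref{red}. For equal data the right-hand side of \eqref{red} vanishes. Finitely many intervals on which $\ve$ is small cover $(0,T)$, and uniqueness follows.
\end{proof}

The last lemma of this section is the stability estimate for sources in $L^1$.

\begin{lem}\label{hell}
For every $I=(t_0,t_1)\subset(0,T)$,
\begin{equation}\label{He}
\HH(I)\le CH(t_0)+C\int_I\ii\big(|f_1-f_2|^2+(\Theta_1+\Theta_2)|\w|^2\big).
\end{equation}
\end{lem}

\begin{proof}
Truncating $g_i$ and $\Theta_i(t_0)$ at a level $k$ does not increase any term on the right, and the left-hand side is lower semicontinuous as $k\to\infty$. We may therefore assume that $\Theta_i$ is bounded and belongs to $L^2(I;W^{1,2}(\om))$. Then $z_i=\sqrt{\Theta_i}$ solves
\begin{equation}\label{zeq}
\dt z_i+\ve_i\cdot\nabla z_i-\Delta z_i=\frac{|\nabla z_i|^2}{z_i}+\frac{g_i}{2z_i}
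\end{equation}
with the Neumann condition. Test the difference of these equations with $2(z_1-z_2)$ and note that $y=\log(z_1/z_2)$. The gradient terms add up to $-2z_1z_2|\nabla y|^2$. The transport terms give
\[
-2\ii z_1\w\cdot\nabla z_2=\ii\w\cdot(z_2\nabla z_1-z_1\nabla z_2)=\ii z_1z_2\,\w\cdot\nabla y .
\]
With $m=\exp(y/2)$ and $R=f_1/m-f_2m$, the sources give
\[
(z_1-z_2)\Big(\frac{g_1}{z_1}-\frac{g_2}{z_2}\Big)=(f_1-f_2)^2-R^2+\frac{(z_1-z_2)^2}{z_1z_2}.
\]
By Young's inequality,
\[
H'+\ii\big(z_1z_2|\nabla y|^2+R^2\big)\le\ii\big(|f_1-f_2|^2+\tfrac14z_1z_2|\w|^2\big)+H/c_3 .
\]
If $y\ge0$, then $f_2y\le f_2(m-1/m)\le|R|+|f_1-f_2|$. If $y<0$, the same bound holds for $f_1|y|$. In both cases $f_2\min\{1,|y|\}\le|R|+2|f_1-f_2|$. Gronwall's lemma finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\paragraph{Existence.}
Given a temperature field $\theta$, let $\ve$ be the solution from Lemma~\ref{momentum}. Let $e$ be the solution from Lemma~\ref{heat} with $g=\S\cdot\D\ve$, and put $\mathcal T\theta=(e,e|_\Gamma)$. By \eqref{apr} and Lemma~\ref{heat}(i), the range of $\mathcal T$ is relatively compact.

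Suppose that $\theta^k\to\theta$, and let the solution belonging to $\theta$ carry the index $2$. Then $\F(T)\to0$ by dominated convergence. By \eqref{M2} and \eqref{root}, we get $\ve^k\to\ve$ in $\mathcal C([0,T];L^2)\cap L^p(0,T;V)$ and $g^k\to g$ in $L^1(Q)$. Hence $\mathcal T$ is continuous. Schauder's theorem provides a fixed point, which is a weak solution.

By Lemma~\ref{kappa}, the temperature of \emph{every} weak solution is the one described in Lemma~\ref{heat}. In particular, it is continuous with values in $L^1(\om)$, and a weak solution can be restarted at any time.

\paragraph{The coupling term.}
Let $\kappa=1$, and consider two weak solutions. Then $e_i=\Theta_i$ and $d=\min\{1,2|y|\}$. H\"older's inequality and \eqref{trace} give, for $|I|\le1$,
\begin{equation}\label{gain}
\F(I)\le\Big(\int_I\ii f_2^2d^2\Big)^{\alpha}\Big(\int_I\ii d^2\Big)^{1-\alpha}+C|I|^{\frac12}\int_I\|y\|_2\|y\|_{1,2}\le C|I|^{1-\alpha}\HH(I).
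\end{equation}

\paragraph{Regularity in cases (a) and (b).}
Here $\alpha<1/2$, and therefore
\[
\lambda:=\min\{1-\alpha,2/3\}>1/2 .
\]
Let $(\ve,e)$ be a weak solution. Let $\Theta$ solve \eqref{we} with the same $(\ve,g,e_0)$ and unit conductivity. We claim that
\begin{equation}\label{smooth}
\|\Theta(t)\|_{3/2}\le Ct^{-1/2},\qquad0<t\le\min\{1,T\}.
\end{equation}

Fix $h<t/2$ and compare $(\ve_1,e_1)=(\ve,e)(\cdot+h)$ with $(\ve_2,e_2)=(\ve,e)$. By \eqref{apr} there is $t_0\in(0,t/2)$ with $\|\w(t_0)\|_2^2\le Ch/t$. Take $I=(t_0,t-h)$. Since $\bb\in W^{1,1}(0,T;V^*)$, we have $\int_I\|\bb_1-\bb_2\|_{V^*}^{p'}\le Ch$. Lemma~\ref{heat}(ii), the bound $d\le1$ and \eqref{trace} give
\[
\int_I\ii f_2^{2\alpha}d^2\le C\Big(\int_I\ii d^2\Big)^{1-\alpha}\le Ch^{1-\alpha},\qquad\int_I\ib d^2\le Ch^{1/2}.
\]
Hence \eqref{M1} yields $\E(I)\le C(h/t+h^{1-\alpha}+h^{2/3})\le C(h/t)^\lambda$.

Put $Y(\tau)=\|\sqrt{1+g(\tau)}\|_2$. By \eqref{root},
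\[
\int_{t/2}^{t-h}|Y(\tau+h)-Y(\tau)|^2\,d\tau\le C(h/t)^\lambda .
\]
We rescale $(t/2,t)$ to the unit interval and apply \eqref{nik}. As $\lambda>1/2$, there is $a>2$ with $\|Y^2\|_{L^a(t/2,t)}\le Ct^{1/a-1}$. Now \eqref{nash} and H\"older's inequality prove the claim:
\[
\|\Theta(t)\|_{3/2}\le Ct^{-1/2}\|\Theta(t/2)\|_1+C\int_{t/2}^t(t-\tau)^{-1/2}Y(\tau)^2\,d\tau\le Ct^{-1/2}.
\]

\paragraph{Uniqueness in cases (a) and (b).}
Consider two weak solutions with the same data. Take $T_0\le\min\{1,T\}$ so small that Lemma~\ref{kappa} applies on $(0,T_0)$. The constants below do not change when $T_0$ is decreased. Since $d\le1$, H\"older's inequality gives $\F(t)\le Ct^{1-\alpha}$. Therefore
\[
X:=\sup_{0<t\le T_0}t^{-\lambda}\F(t)<\infty .
\]
By \eqref{M2}, $\E(t)\le CXt^\lambda$. We use \eqref{smooth} and the embedding $W^{1,2}\subset L^6$, and split $(0,t)$ into dyadic intervals:
\[
\int_{Q_t}(\Theta_1+\Theta_2)|\w|^2\le C\int_0^t\tau^{-\frac12}\|\w\|_{1,2}^2\,d\tau\le C\sum_{j\ge0}(2^{-j}t)^{-\frac12}\E(2^{-j}t)\le CXt^{\lambda-\frac12}.
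\]
The series converges because $\lambda>1/2$. By \eqref{He} and \eqref{root},
\[
\E(t)+\HH(t)\le CXt^{\lambda-\frac12}.
\]
On the other hand,
\[
\F(t)\le Ct^\lambda\big(\E(t)+\HH(t)\big).
\]
In case (b) this follows from \eqref{gain}. In case (a) it follows from \eqref{red}, since then $\alpha=0$ and $\F$ has no boundary part.

Together these bounds give $X\le CT_0^{\lambda-1/2}X$. Hence $X=0$ for small $T_0$, and the solutions coincide on $[0,T_0]$. By continuity, the maximal interval of coincidence is some $[0,t_*]$. If $t_*<T$, the same argument started at $t_*$ would extend it. Thus $t_*=T$.

\paragraph{Regularity in case (c).}
Now $\kappa=1$ and $\alpha<1$. We claim that every weak solution satisfies
\begin{equation}\label{e32}
e\in L^\infty(0,T;L^{3/2}(\om)).
\end{equation}
As before, we compare the solution with its shift by $h$, this time on $I=(0,T-h)$. Put $J=\int_I\ii(e_1+e_2)|\w|^2$. If $J$ is finite, so is $\HH(I)$ by \eqref{He}. On subintervals of a fixed small length we combine \eqref{M2}, \eqref{He} and \eqref{root}, and absorb $\F$ by \eqref{gain}. Passing through finitely many such subintervals, we obtain
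\begin{equation}\label{glob}
\E(I)+\int_I\ii|f_1-f_2|^2\le C\big(\|\ve(h)-\ve_0\|_2^2+H(0)+h+J\big).
\end{equation}

The first two terms on the right are at most $Ch$. To see this, test \eqref{wm} with $\ve-\ve_0$. We have $\ii g\ge c\|\ve\|_{1,p}^p-C$ and $\s\cdot\ve\ge0$. The other terms are bounded by $C(1+\|\ve\|_{1,p}^{p-1}+\|\ve\|_{1,p}^2)$, which is of lower order. So
\[
\|\ve(h)-\ve_0\|_2^2+\int_{Q_h}g\le Ch .
\]
Next, test \eqref{zeq} for $z=\sqrt e$ with the Lipschitz function $z_0=\sqrt{e_0}$, working first with the bounded approximations. Since $z_0|\nabla z|^2/z-\nabla z\cdot\nabla z_0\ge-Cz$, we get $\frac{d}{dt}\ii zz_0\ge-C\ii z(1+|\ve|)\ge-C$. Hence
\[
H(0)=\ii\big(e(h)+e_0-2z(h)z_0\big)\le Ch .
\]

It remains to estimate $J$, which we do by iteration. Suppose that $Y^2\in L^{1/(1-\beta)}(0,T)$ for some $\beta\in[0,1/2]$. This is true for $\beta=0$. Since $p>5/2$,
\[
\vartheta_\beta:=\frac{p(3-2\beta)}{7p-10}<1 .
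\]
Choose $\vartheta\in(\vartheta_\beta,1)$ close to $\vartheta_\beta$, and put
\[
\xi=\frac{(5p-6)\vartheta}{3p}\in\Big(\frac13,1\Big),\qquad\frac1a=\frac{(p-2)\vartheta}p .
\]
The inequality $\vartheta>\vartheta_\beta$ is equivalent to $1/a>\frac32(1-\xi)-\beta$. By \eqref{nash} and Young's convolution inequality, $e\in L^a(0,T;L^{1/\xi}(\om))$. The Gagliardo--Nirenberg inequality gives
\[
\|\w\|_{2/(1-\xi)}\le C\|\w\|_2^{1-\vartheta}\|\w\|_{1,p}^\vartheta .
\]
Since $1/a+(1-\vartheta)+2\vartheta/p=1$, H\"older's inequality and \eqref{apr} yield
\[
J\le C\Big(\int_I\|\w\|_2^2\Big)^{1-\vartheta}\Big(\int_I\|\w\|_{1,p}^p\Big)^{\frac{2\vartheta}p}\le Ch^{1-\vartheta}\E(I)^{\frac{2\vartheta}p}.
\]
We insert this into \eqref{glob} and use Young's inequality:
\[
\int_0^{T-h}|Y(t+h)-Y(t)|^2\,dt\le Ch^{\frac{p(1-\vartheta)}{p-2\vartheta}} .
\]
Apply \eqref{nik} and let $\vartheta$ approach $\vartheta_\beta$. It follows that $Y^2\in L^{1/(1-\beta')}(0,T)$ whenever
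\[
0\le\beta'<\frac{p(1-\vartheta_\beta)}{p-2\vartheta_\beta}=\beta+\frac{4p-10-(5p-16)\beta-4\beta^2}{7p-16+4\beta}.
\]
The last numerator is concave in $\beta$. It equals $4p-10>0$ at $\beta=0$ and $\frac32p-3>0$ at $\beta=1/2$. The gain is therefore bounded below on $[0,1/2]$, and finitely many steps give $Y^2\in L^{r}(0,T)$ for some $r>2$. Now \eqref{nash} implies \eqref{e32}.

\paragraph{Uniqueness in case (c).}
Let two weak solutions with the same data coincide at $t_0$, and let $I=(t_0,t_1)$ with $|I|\le1$. By \eqref{e32}, $\int_I\ii(e_1+e_2)|\w|^2\le C\E(I)$. Thus $\HH(I)$ is finite, and \eqref{He}, \eqref{root}, \eqref{M2} and \eqref{gain} give
\[
\E(I)+\HH(I)\le C\F(I)\le C|I|^{1-\alpha}\HH(I).
\]
The solutions coincide on $I$ if $|I|$ is below a fixed bound, and hence on $(0,T)$.

\paragraph{Continuous dependence.}
Let $(\ve^k,e^k)$ be weak solutions whose initial data converge to $(\ve_0,e_0)$. By Lemma~\ref{heat}(i), a subsequence of $(e^k,e^k|_\Gamma)$ converges to a temperature field $\theta$. The proof of the continuity of $\mathcal T$ also allows the initial data to vary. It shows that $\mathcal T\theta=\theta$ and that the subsequence converges in $\mathcal C([0,T];L^2\times L^1)$ to the corresponding weak solution. By uniqueness the whole sequence converges.\qed

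\section{Proof of Theorem~\ref{counter}}
The force will prescribe a large stress in the region $|x|<\sqrt t$. At a given stress, a less viscous fluid dissipates more. The fluid can therefore either stay cold and viscous there, or be hot and thin from the first instant.

\paragraph{The cold solution.}
We may assume that $0\in\om$. Choose $T\le1$ with $\{|x|\le4\sqrt T\}\subset\om$, and a smooth solenoidal field $\boldsymbol a\not\equiv\boldsymbol0$ with compact support in the unit ball. Define
\begin{gather*}
\bar\ve=t^{\frac12-\frac1p}\boldsymbol a(x/\sqrt t),\qquad\bar\S=(1+|\D\bar\ve|^2)^{\frac{p-2}2}\D\bar\ve,\\
\FF=x\otimes\dt\bar\ve+\bar\ve\otimes\bar\ve-\bar\S,\qquad\bb=\dir\FF=\dt\bar\ve+\dir(\bar\ve\otimes\bar\ve-\bar\S).
\end{gather*}
The tensor $\FF$ is supported in $|x|\le\sqrt t$ and satisfies $|\FF|+t|\dt\FF|\le Ct^{-1/p'}$. Hence
\[
\|\FF\|_{p'}^{p'}\le Ct^{1/2},\qquad\|\dt\FF\|_{p'}\le Ct^{-1+1/(2p')},
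\]
and $\bb\in W^{1,1}(0,T;V^*)$.

The source $\bar g=\bar\S\cdot\D\bar\ve$ satisfies $\|\bar g(t)\|_2\le Ct^{-1/4}$. By \eqref{nash}, the corresponding temperature obeys
\[
\bar e(t)\le1+C\int_0^t(t-\tau)^{-3/4}\tau^{-1/4}\,d\tau=:M,
\]
and $M$ does not depend on $t$. Take a smooth non-increasing $\nu$ with $\nu=1$ on $(-\infty,M]$ and $\nu=\delta$ on $[M+1,\infty)$. The number $\delta\in(0,1)$ is fixed below. The law \eqref{std} satisfies Assumption~\ref{ass} with $q=p$, and $(\bar\ve,\bar e)$ is a weak solution for every $\delta$. From now on $c$ and $C$ are independent of $\delta$, while $C_\delta$ may depend on it.

\paragraph{A set of hot temperature fields.}
Let $R_\rho=(\rho^2,2\rho^2)\times\{|x|<2\rho\}$, and write $[u]_\rho$ for the mean value of $u$ over $R_\rho$. For $0<\rho_0\le\sqrt{T/2}$, let $\mathcal K$ be the set of temperature fields $\theta$ such that
\[
[(M+2-\theta)^+]_\rho\le\delta\qquad\text{for all }0<\rho\le\rho_0 .
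\]
This set is non-empty, closed and convex, and it does not contain $\bar e$. We show that $\mathcal T\mathcal K\subset\mathcal K$ if first $\delta$ and then $\rho_0$ is small. Schauder's theorem then gives a second weak solution.

Let $\theta\in\mathcal K$, and let $\ve,\S,g,e$ be as in the definition of $\mathcal T\theta$. The set $\{\theta<M+1\}$ occupies at most the fraction $\delta$ of $R_\rho$, so
\begin{equation}\label{thin}
[\nu(\theta)]_\rho\le2\delta\qquad\text{for }\rho\le\rho_0 .
\end{equation}
Testing \eqref{wm} with $\ve$ and using the bound on $\FF$ gives, uniformly in $\theta$,
\begin{equation}\label{small}
\|\ve(t)\|_2^2+\int_0^t\big(\|\ve\|_{1,p}^p+\|g\|_1\big)\le C_\delta t^{3/2}.
\end{equation}
In particular, $[|\ve|^2]_\rho\le C_\delta$.

\paragraph{The dissipation is large.}
Fix $0\le\psi\in\mathcal C_c^\infty(1,2)$ with $\psi\not\equiv0$, and let $\ph=\psi(t/\rho^2)\sqrt t\,\boldsymbol a(x/\sqrt t)$. This field is solenoidal and supported in $R_\rho$, and $|\nabla\ph|+\rho|\dt\ph|\le C$. Since $\ve$ and $\bar\ve$ are driven by the same force,
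\[
[\S\cdot\D\ph]_\rho=[\bar\S\cdot\D\ph]_\rho+\big[(\ve-\bar\ve)\cdot\dt\ph+(\ve\otimes\ve-\bar\ve\otimes\bar\ve)\cdot\nabla\ph\big]_\rho\ge c\rho^{-2/p'}-C_\delta\rho^{-1}.
\]
Because $p>2$, we have $2/p'>1$, and the first term on the right dominates for small $\rho$. By \eqref{std}, $|\S|\le C\nu(\theta)^{1/p}g^{1/p'}+C$. H\"older's inequality and \eqref{thin} then give
\[
[|\S|]_\rho\le C\delta^{1/p}[g]_\rho^{1/p'}+C .
\]
If $\rho_0$ is small in terms of $\delta$, we conclude that
\begin{equation}\label{big}
[g]_\rho\ge c\,\delta^{-\frac1{p-1}}\rho^{-2}\qquad\text{for }\rho\le\rho_0 .
\end{equation}

\paragraph{The temperature is high.}
Since $K=0$ and $\G\ve=0$, formula \eqref{duh} reads
\[
e-1=\int_0^tP_{t-\tau}g(\tau)\,d\tau-\G((e-1)\ve).
\]
The Neumann heat kernel of $\om$ dominates the Dirichlet kernel of the ball $\{|x|<4\rho\}$. By scaling, it is therefore at least $c\rho^{-3}$ between points of $R_{\rho/2}$ and points of $R_\rho$. By \eqref{big} applied to $\rho/2$, the integral above is at least $c\,\delta^{-1/(p-1)}$ on $R_\rho$. We fix $\delta$ so that this number exceeds $M+1$. Then
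\[
(M+2-e)^+\le|\G((e-1)\ve)|\qquad\text{on }R_\rho .
\]

On the time interval $(0,2\rho^2)$, \eqref{nash} and \eqref{small} give
\[
\|e-1\|_{L^2L^{4/3}}\le C\rho^{1/4}\|g\|_{L^1L^1}\le C_\delta\rho^{13/4}.
\]
By H\"older's inequality, \eqref{hls} and \eqref{small},
\[
[(M+2-e)^+]_\rho\le C\rho^{-13/4}\|\G((e-1)\ve)\|_{L^2L^{4/3}}\le C_\delta\|\ve\|_{L^{5/2}L^{15}}\le C_\delta\rho^{3/p}.
\]
This is at most $\delta$ for all $\rho\le\rho_0$ once $\rho_0$ is small. Thus $\mathcal T\theta\in\mathcal K$.

The two solutions also have different velocities. Indeed, $\ve=\bar\ve$ would imply $g\le\bar g$, and then $e\le\bar e\le M$.\qed

\section{Appendix}

\begin{proof}[Existence in Lemma~\ref{momentum}]
This is the monotonicity method of \cite{Lad,Lions}. At the $k$-th Galerkin level, replace $A$ and $B$ by $\min\{1,kr\}A$ and $\min\{1,kr\}B$. The stresses $\S^k$ and $\s^k$ then become continuous functions of $\D\ve^k$ and $\ve^k$. Their convex potentials differ by at most $C/k$ from
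\[
\Phi(\D)=\int_0^{|\D|}A(r,\theta)\,dr,\qquad\Psi(\ve)=\int_0^{|\ve|}B(r,\theta)\,dr .
\]
The energy estimate provides weak limits $\ve$, $\S$ and $\s$. Each Galerkin coefficient is equicontinuous in time. Hence $\ve^k\to\ve$ strongly in $L^2(Q)$, and by \eqref{trace} also in $L^2(\Gamma)$. The limit satisfies \eqref{wm}, and therefore \eqref{classv} and the energy equality. Comparing the energy equalities gives $\limsup_k\int_Q\S^k\cdot\D\ve^k\le\int_Q\S\cdot\D\ve$. By convexity and weak lower semicontinuity,
\[
\int_Q\big(\Phi(\D)-\Phi(\D\ve)\big)\ge\int_Q\S\cdot(\D-\D\ve)\qquad\text{for all symmetric }\D\in L^p(Q).
\]
Thus $\S\in\partial\Phi(\D\ve)$ a.e., which is \eqref{gA}. In the same way $\s\in\partial\Psi(\ve)$, which is \eqref{gB}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{heat}]
For bounded $g$ and $e_0$, approximate $\ve$ in $L^2(Q)$ by smooth solenoidal fields with compact support. Classical theory and the maximum principle give, in the limit, a bounded solution $e\ge c_3$ in $L^2(0,T;W^{1,2}(\om))$. Its time derivative lies in the dual space, because $e\ve\in L^2(Q)$.

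Let $T_\varepsilon$ denote truncation at $\pm\varepsilon$. Test the difference of two such equations with $T_\varepsilon(e_1-e_2)/\varepsilon$. Since $\kappa$ is Lipschitz, the diffusion term is at least $-C\varepsilon\int_Q|\nabla e_2|^2$. Letting $\varepsilon\to0$ gives
\begin{equation}\label{L1}
\sup_{(0,T)}\|e_1-e_2\|_1\le\|e_{0,1}-e_{0,2}\|_1+\|g_1-g_2\|_{L^1(Q)}+\|\ve_1-\ve_2\|_{L^2(Q)}\|\nabla e_2\|_{L^2(Q)}.
\end{equation}
So the solutions $e^k$ with truncated data converge in $\mathcal C([0,T];L^1(\om))$. Testing with $1$ and with $(e^k)^{-\varepsilon}$ bounds them in the spaces \eqref{classe}, as in \cite{BG}. These spaces embed into $L^2L^{4/3}$ by the Gagliardo--Nirenberg inequality. Hence the limit solves \eqref{we}.

Inequality \eqref{L1} remains true when $e_1$ is such a limit and $e_2$ has bounded data. Comparing with the truncations of fixed data gives continuity in $\mathcal C([0,T];L^1(\om))$. The time derivatives are bounded in $L^1(0,T;W^{1,\infty}(\om)^*)$, so the Aubin--Lions lemma gives compactness in $L^1(Q)$. Both statements pass to the traces because $\|u\|_{L^1(\partial\om)}\le\varepsilon\|u\|_{1,r}+C_\varepsilon\|u\|_1$ for $r>1$. This proves (i).

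The function $\eta=\log e^k$ solves
\[
\dt\eta-\dir(\kappa\nabla\eta)=G:=\kappa|\nabla\eta|^2+\min\{g,k\}/e^k-\ve\cdot\nabla\eta .
\]
Integration over $Q$ bounds $\nabla\eta$ in $L^2(Q)$, and then $G$ in $L^1(Q)$. Integrate the equation over $(t,t+h)$ and test with $\chi=T_1(\eta(t+h)-\eta(t))$:
\[
\ii\chi^2\le\int_t^{t+h}\big(c_2\|\nabla\eta(\tau)\|_2\|\nabla\chi\|_2+\|G(\tau)\|_1\big)\,d\tau .
\]
Integrating in $t$ and letting $k\to\infty$ proves (ii).

For $\kappa=1$ the equation is linear. Its evolution operators $U$ are positive contractions in $L^1$ and $L^\infty$. The drift does not appear in the $L^2$ energy identity, so Nash's argument \cite{Nash} gives \eqref{nash} for $m=1$ and $r=2$. The adjoint problem has the same form, which gives the case $m=2$, $r=\infty$. Composition and interpolation complete (iii).

Finally, let $e$ be any solution of \eqref{classe}, \eqref{we}. Let $\phi$ be a Neumann eigenfunction with $-\Delta\phi=\Lambda\phi$. It belongs to $W^{1,\infty}(\om)$, so \eqref{we} gives
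\[
\frac d{dt}\ii e\phi+\Lambda\ii e\phi=\ii\big(g\phi+e\ve\cdot\nabla\phi-\Lambda K(e)\phi\big).
\]
Solving this equation shows that the two sides of \eqref{duh} have the same integral against every $\phi$. Their difference $u(t)\in L^1(\om)$ then satisfies $P_\varepsilon u(t)=0$ for all $\varepsilon>0$, and so it vanishes.
\end{proof}

\end{document}
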